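# A one-page proof of heavy-tail optimality for the distributionally robust newsvendor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das, Dhara and Natarajan proved that a worst-case newsvendor who knows only the mean and the $\alpha$th moment of demand behaves exactly like a classical newsvendor facing a regularly varying demand law with tail index $\alpha$. We give a short, self-contained proof of their full theorem that treats all real $\alpha>1$ at once. An elementary lemma, valid for any payoff supported in the tail, replaces their lengthy primal and dual feasibility arguments.

## 1. The theorem

Fix real numbers $\alpha>1$, $m_1>0$ and $m_\alpha>m_1^\alpha$. Let $\mathcal F$ be the set of probability laws on $[0,\infty)$ with mean $m_1$ and $\alpha$th moment $m_\alpha$. Put

$$
\Pi(q)=\sup_{F\in\mathcal F}\mathbb E_F(X-q)_+,\qquad
D=m_\alpha-m_1^\alpha,\qquad
c=\frac{(\alpha-1)^{\alpha-1}}{\alpha^\alpha}.
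$$

We write $u\sim v$ if $u/v\to1$. We write $u\in\mathcal{RV}_\rho$ if $u(tq)/u(q)\to t^\rho$ as $q\to\infty$ for every $t>0$.

The following is the main theorem of Das, Dhara and Natarajan [2, Theorem 4.3], with the asymptotic constants written out.

**Theorem.**

**(a)** *As $q\to\infty$, we have $\Pi(q)\sim cD\,q^{1-\alpha}$. In particular, $\Pi\in\mathcal{RV}_{-(\alpha-1)}$.*

**(b)** *There is a law $F^*$ on $[0,\infty)$ such that*

$$
\mathbb E_{F^*}(X-q)_+=\Pi(q)\qquad\text{for all }q\ge0 .
$$

*Its tail satisfies $1-F^*(q)\sim(\alpha-1)cD\,q^{-\alpha}$, so $1-F^*\in\mathcal{RV}_{-\alpha}$. The moment $\mathbb E_{F^*}X^r$ is finite for $0\le r<\alpha$ and infinite for $r\ge\alpha$. In particular, $F^*\notin\mathcal F$.*

### Previous work

For $\alpha=2$, Scarf [7] computed $\Pi$ in closed form. The law $F^*$ is then a censored Student law with two degrees of freedom; see [2] and [6, Theorem 1.10.7]. Grundy [3] computed the worst case when only the $\alpha$th moment is prescribed. The constant $c$ and the point $\alpha q/(\alpha-1)$ used below come from his solution. The representation of a worst-case expected excess by a single law appears in Shapiro and Kleywegt [8]; see also [6, Theorem 1.5.10].

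The only proof of the full theorem that I know is the one in [2]. Most of its work lies in Propositions 3.3 and 3.4 of that paper, which take several pages to bound $\Pi$ from below and above.

Two later papers solve the underlying moment problem or a close relative.

- Guo, He, Jiang and Wang [4, Theorem 2] determine $\Pi(q)$ in terms of a root of a nonlinear equation. They use a primal–dual optimality condition and a series of lemmas. To deduce the theorem from their formula, one must still analyse that root as $q\to\infty$.
- Kleer, van Leeuwaarden and Verseveldt [5] treat real-valued variables with a general convex dispersion constraint. They reduce the problem to an optimization over two-point laws.

### What is new

The contribution is a simpler proof. As in [2], we estimate $\Pi$ and then differentiate, but the whole estimate now comes from the short lemma below. It rests on two simplifications.

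1. For the lower bound, we place an atom exactly at the mean. The moment equations are then linear, and feasibility is immediate.
2. For the upper bound, we compare the majorant with $x^\alpha$ on the tail, instead of comparing it directly with the payoff. This removes all case distinctions.

No result from [2], from duality theory or from the theory of regular variation is used. Besides calculus, we need only two textbook facts:

- A finite convex function on $\mathbb R$ has a nondecreasing, right-continuous right derivative, and is an indefinite integral of it.
- For $X\ge0$ and $r>0$, we have $\mathbb EX^r=r\int_0^\infty x^{r-1}\,\mathbb P(X>x)\,dx$.

## 2. The proof

Replacing $X$ by $X/m_1$ and $q$ by $q/m_1$, we may assume that $m_1=1$. Then $m_\alpha=1+D$.

**Lemma.** *Let $q>0$ satisfy $q^{\alpha-1}>\max\{\alpha,\,1+D\}$. Let $g\ge0$ be a Borel function on $[0,\infty)$ that vanishes on $[0,q]$, with $N:=\sup_{x>q}g(x)/x^\alpha<\infty$. Then $\mathcal F$ is nonempty and*

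$$
DN\;\le\;\sup_{F\in\mathcal F}\mathbb E_F\,g(X)\;\le\;\frac{DN}{1-\alpha q^{1-\alpha}} .
$$

*Proof.* For $b>q$ put $p=D/(b^\alpha-b)$. Then $0<pb=D/(b^{\alpha-1}-1)<1$, so

$$
p(b-1)\,\delta_0+(1-pb)\,\delta_1+p\,\delta_b
$$

is a probability law. It has mean $1$ and $\alpha$th moment $1+p(b^\alpha-b)=1+D$, so it lies in $\mathcal F$. Under this law, $\mathbb Eg(X)=p\,g(b)\ge D\,g(b)/b^\alpha$. Taking the supremum over $b$ gives the lower bound.

For the upper bound, let $\varphi(x)=x^\alpha-1-\alpha(x-1)$. By convexity $\varphi\ge0$ on $[0,\infty)$, and $\mathbb E_F\,\varphi(X)=D$ for every $F\in\mathcal F$. For $x>q$,

$$
\varphi(x)\ge x^\alpha-\alpha x\ge(1-\alpha q^{1-\alpha})\,x^\alpha .
$$

Hence $g\le N\varphi/(1-\alpha q^{1-\alpha})$ on all of $[0,\infty)$. Take expectations. ∎

**Proof of (a).** Take $g(x)=(x-q)_+$. The derivative of $(x-q)/x^\alpha$ has the sign of $\alpha q-(\alpha-1)x$. The maximum is therefore at $x=\alpha q/(\alpha-1)$, and $N=c\,q^{1-\alpha}$. For all large $q$, the lemma gives

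$$
\frac{cD}{q^{\alpha-1}}\;\le\;\Pi(q)\;\le\;\frac{cD}{q^{\alpha-1}-\alpha}. \tag{1}
$$

This proves (a). ∎

**Proof of (b).** The function $\Pi$ is finite on $\mathbb R$. It is convex and nonincreasing, being a supremum of such functions. It equals $1-q$ for $q\le0$, and it tends to $0$ at $+\infty$ by (a).

Let $S=-\Pi'_+$ be minus its right derivative. Then $S$ is nonnegative, nonincreasing and right-continuous, $S=1$ on $(-\infty,0)$, and

$$
\Pi(q)=\int_q^\infty S(x)\,dx .
$$

Since the integral is finite, $S(x)\to0$ as $x\to\infty$. Thus $F^*=1-S$ is the distribution function of a law on $[0,\infty)$, and the display says that $\mathbb E_{F^*}(X-q)_+=\Pi(q)$.

For $q>0$ and $0<s<1<t$, convexity gives

$$
\frac{\Pi(q)-\Pi(tq)}{(t-1)q}\;\le\;S(q)\;\le\;\frac{\Pi(sq)-\Pi(q)}{(1-s)q}.
$$

Multiply by $q^\alpha$ and apply (a):

$$
cD\,\frac{1-t^{1-\alpha}}{t-1}\;\le\;\liminf_{q\to\infty}q^\alpha S(q)\;\le\;\limsup_{q\to\infty}q^\alpha S(q)\;\le\;cD\,\frac{s^{1-\alpha}-1}{1-s}.
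$$

Both outer terms tend to $(\alpha-1)cD$ as $s,t\to1$. Hence

$$
S(q)\sim(\alpha-1)cD\,q^{-\alpha}. \tag{2}
$$

For $r>0$, it follows that $\mathbb E_{F^*}X^r=r\int_0^\infty x^{r-1}S(x)\,dx$ is finite exactly when $r<\alpha$. The case $r=0$ is trivial. In particular $\mathbb E_{F^*}X^\alpha=\infty$, so $F^*\notin\mathcal F$. ∎

This completes the proof of the theorem.

## 3. The optimal order quantity

The consequence for the newsvendor, [2, Proposition 4.1], also follows directly, with an explicit rate. Here $m_1$ is again arbitrary.

**Corollary.** *For $\eta\in(0,1)$, let $q_\eta$ minimize $(1-\eta)q+\Pi(q)$ over $q\ge0$, and let $C_\eta$ be the minimum value. Then $q_\eta$ is optimal for the classical newsvendor with critical ratio $\eta$ and demand law $F^*$. As $\eta\to1$,*

$$
q_\eta\sim\frac{\alpha-1}{\alpha}\Big(\frac{D}{1-\eta}\Big)^{1/\alpha},
\qquad
C_\eta\sim\frac{\alpha}{\alpha-1}\,(1-\eta)\,q_\eta .
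$$

*Proof.* By (b), the robust and classical problems have the same objective. With $S=1-F^*$, optimality gives $S(q_\eta)\le1-\eta\le S(q_\eta-)$. Since $S$ is positive and nonincreasing, $q_\eta\to\infty$ as $\eta\to1$.

Relation (2) also holds for the left limits of $S$, so $1-\eta\sim(\alpha-1)cD\,q_\eta^{-\alpha}$. This is the first formula, because $(\alpha-1)c=((\alpha-1)/\alpha)^\alpha$. Part (a) now gives $\Pi(q_\eta)\sim(1-\eta)q_\eta/(\alpha-1)$, which yields the second. ∎

## 4. Comparison with the original proof

| Step | Proof in [2] | Proof above |
|---|---|---|
| Lower bound | A three-point law found from two nonlinear equations, followed by a support check and four probability checks | A law on $\{0,1,b\}$ and the check $pb<1$ |
| Upper bound, $\alpha>2$ | Two dual constraints, reduced to the sign of an auxiliary function and settled by differentiation and Bernoulli's inequality | $\varphi(x)\ge(1-\alpha q^{1-\alpha})x^\alpha$ for $x>q$ |
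| Upper bound, $1<\alpha<2$ | An $\epsilon$-perturbed dual solution, a binomial series, two derivatives, weighted AM–GM and an implicitly defined threshold | The same inequality |
| $\alpha=2$ | Scarf's formula | No separate case |
| Existence and tail of $F^*$ | Cited from [8] and the converse of Karamata's theorem | Derived from convexity |
| Moments of $F^*$ | Karamata's theorem for $r<\alpha$ and a separate estimate for $r=\alpha$ | Read off from (2) |

Several ingredients come from earlier work. The dual function in [2] is a multiple of $\varphi$, and subtracting the tangent at the mean is also the normalization in [5, Proposition 2.1]. The choice $F^*=1+\Pi'_+$ is the construction in [6, 8]. The passage from (a) to (2) is the standard monotone density argument [1, Theorem 1.7.2], written out for a pure power.

The lower bound in (1) has the same value as the one in [2], where it is proved on a somewhat larger range of $q$. The upper bound in [2] has a smaller constant in place of the subtracted $\alpha$ in (1). Those refinements do not affect the leading term, which is all that the theorem and the corollary require.

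## References

[1] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.

[2] B. Das, A. Dhara and K. Natarajan, On the heavy-tail behavior of the distributionally robust newsvendor, *Operations Research* 69 (2021), 1077–1099; arXiv:1806.05379. Numbering and comparisons refer to the arXiv version revised in August 2019.

[3] B. D. Grundy, Option prices and the underlying asset's return distribution, *Journal of Finance* 46 (1991), 1045–1069.

[4] J. Guo, S. He, B. Jiang and Z. Wang, A unified framework for generalized moment problems: a novel primal-dual approach, arXiv:2201.01445.

[5] P. Kleer, J. S. H. van Leeuwaarden and B. Verseveldt, Distribution-free expectation operators for robust pricing and stocking with heavy-tailed demand, arXiv:2409.17962.

[6] A. Müller and D. Stoyan, *Comparison Methods for Stochastic Models and Risks*, Wiley, 2002.

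[7] H. Scarf, A min-max solution of an inventory problem, in *Studies in the Mathematical Theory of Inventory and Production*, Stanford University Press, 1958, 201–209.

[8] A. Shapiro and A. Kleywegt, Minimax analysis of stochastic problems, *Optimization Methods and Software* 17 (2002), 523–542.
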